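\documentclass[letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\symm}{\mathfrak{S}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\Fl}{\mathfrak{F}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\Des}{\mathsf{Des}}
\newcommand{\Triv}{\mathsf{Triv}}
\newcommand{\Bad}{\mathsf{Bad}}
\newcommand{\trel}{t_{\mathrm{rel}}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\proj}{proj}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
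\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Polynomial mixing of the Burnside process on flags}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Burnside process is a Markov chain for sampling a uniformly random orbit of a finite group action. For the unitriangular group acting on complete flags in $\F_q^n$, the orbits are indexed by permutations, and the process becomes a card shuffle introduced by Diaconis and Morton-Ferguson. We prove that its mixing time lies between $c\,q\,n^{1/4}$ and $C\,q\,n^2\log^2 n$, with absolute constants $c$ and $C$. Hence the shuffle mixes in polynomial time over every fixed field, but not in polylogarithmic time. The upper bound comes from lifting the adjacent transposition shuffle to flags, and the lower bound from building a flag by inserting random lines. We also prove a polynomial upper bound for all finite Chevalley groups.
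\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Sampling combinatorial objects up to symmetry is a basic problem in probability and computer science. Jerrum~\cite{Jer93} proposed a general Markov chain for this purpose, the \emph{Burnside process}. Its rate of convergence depends strongly on the group action. It is very fast in some cases~\cite{Dia05}, while Goldberg and Jerrum~\cite{GJ02} constructed actions for which it is exponentially slow.

Diaconis and Morton-Ferguson~\cite{DM25} recently studied a geometric example, in which unitriangular matrices over $\F_q$ act on complete flags. The result is a way of shuffling $n$ cards. They gave a practical algorithm for running it, described its limit as $q\to\infty$ through the Robinson--Schensted correspondence, and extended the construction to finite Chevalley groups. The limiting chain is reducible, so their work shows that the shuffle slows down as $q$ grows.

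This leaves the problem of how many shuffles are needed when the field is fixed and the deck is large. To our knowledge, no upper bound polynomial in $n$ was known for any $q$. In this paper, we prove that the mixing time is $q\cdot n^{\Theta(1)}$, uniformly in both parameters.

\subsection{Definition of the Burnside process}

Let a finite group $H$ act on a finite set $X$. Write $H_x$ for the stabilizer of $x\in X$, and $X^g$ for the set of fixed points of $g\in H$. One step of the Burnside process from $x$ consists of two choices:
\begin{enumerate}
\item choose $g\in H_x$ uniformly at random;
\item move to a uniformly random $x'\in X^g$.
\end{enumerate}
This rule commutes with the action of $H$, so it lumps to a Markov chain on the orbits. The lumped chain has positive transition probabilities and a uniform stationary distribution.

\subsection{The Burnside process on flags}

We take $X$ to be the set of complete flags in $\F_q^n$, and $H$ to be the group $U$ of upper unitriangular matrices. By the Bruhat decomposition, the orbits are indexed by the symmetric group $\symm_n$. We call the lumped chain the \emph{Burnside shuffle}. Our main result is that
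\begin{equation}\label{eq:intro}
 c\,q\,n^{1/4}\;\leqslant\;\tmix\;\leqslant\;C\,q\,n^2\log^2 n .
\end{equation}
This settles the question of polynomial mixing. We do not determine the exact exponent of $n$.

\subsection{Our methods}

The fixed sets $X^g$ in our case are Springer fibers. The chain on flags commutes with $U$ but not with $\GL_n(\F_q)$, so it is not given by an element of the Iwahori--Hecke algebra. The spectral methods used for Hecke algebra shuffles~\cite{DR00,AW26} therefore do not apply.

Our approach has features in common with that of Ayyer, Brauner, de Gier and Schilling~\cite{ABGS26}. They analyze their $q$-Tsetlin library by lifting it from permutations to flags. On flags, a Hecke generator replaces one subspace, and a step of the library inserts a line, as in the work of Brown~\cite{Bro00}. Invariance under triangular matrices is enough to return to permutations. Similar moves appear in our proofs.

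For the upper bound, we lift a lazy adjacent transposition shuffle to flags. The lift replaces subspaces without leaving the Springer fiber, so it resamples less than the Burnside process does. This gives an inequality between the two operators. Comparing chains by conditioning on more information is familiar from the Swendsen--Wang algorithm~\cite{Ull14}.

For the lower bound, we build the stationary flag and its matrix by inserting one line at a time. We show that the matrix nearly determines the order of two consecutive letters, so that this order rarely changes. This is a finite field counterpart of the asymptotic determinism of Schensted insertion, due to Romik and \'Sniady~\cite{RS15}. As in the work of Marciniak and \'Sniady~\cite{MS24}, we reach a second moment by inserting in decreasing order. In place of hook length formulas, we use a Cauchy--Schwarz argument in the spirit of Vershik and Kerov~\cite{VK85}.

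\subsection{Outline of the paper}
\begin{itemize}
\item Section~\ref{sec:results} defines the shuffle and states our results.
\item Section~\ref{sec:lift} lifts adjacent transpositions to flags and compares the two chains.
\item Section~\ref{sec:upper} proves the upper bounds.
\item Section~\ref{sec:lower} proves the lower bounds.
\end{itemize}

\section{Definitions and statements of main results}\label{sec:results}

Throughout, $q$ is a prime power. All implied constants are absolute.

\subsection{The Burnside shuffle on permutations}

\subsubsection{Definition of the Burnside shuffle}

Let $\Fl$ be the set of flags $F=(F_0\subset F_1\subset\cdots\subset F_n)$ in $\F_q^n$, where $\dim F_i=i$. Put $V_i=\langle e_1,\ldots,e_i\rangle$. For $w=w_1\ldots w_n\in\symm_n$, let $X_w$ be the $U$-orbit of the flag with $F_i=\langle e_{w_1},\ldots,e_{w_i}\rangle$. The sets $X_w$ partition $\Fl$, and we write $\proj(F)=w$ for $F\in X_w$.

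\begin{defn}
The \emph{Burnside shuffle} is the image under $\proj$ of the Burnside process for $U$ acting on $\Fl$. Its transition matrix is
\begin{equation}\label{eq:K}
 K(w,w')=\frac1{|U|}\sum_{u\in U}\frac{|X_w^u|\,|X_{w'}^u|}{|\Fl^u|}.
\end{equation}
\end{defn}

\begin{example}
For $n=2$, the two cards are swapped with probability $1/(q+1)$. For $n=3$, the numbers $|X_w^u|$ in~\eqref{eq:K} are as follows.
\[
\begin{array}{|c|c|cccccc|}
\hline
u & \text{number of such }u & 123&132&213&231&312&321\\
\hline
u_{12}u_{23}\neq0 & q(q-1)^2 & 1&0&0&0&0&0\\
u_{12}\neq0=u_{23} & q(q-1) & 1&q&0&0&q&0\\
u_{12}=0\neq u_{23} & q(q-1) & 1&0&q&q&0&0\\
u_{12}=u_{23}=0\neq u_{13} & q-1 & 1&q&q&0&0&0\\
u=1 & 1 & 1&q&q&q^2&q^2&q^3\\
\hline
\end{array}
\]
As $q\to\infty$, the chain stays in one of the Knuth classes $\{123\}$, $\{132,312\}$, $\{213,231\}$, $\{321\}$.
\end{example}

\subsubsection{Convergence to stationarity}

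By~\eqref{eq:K}, the matrix $K$ is symmetric and positive semidefinite. The \emph{relaxation time} $\trel$ is the reciprocal of the gap between its two largest eigenvalues. The \emph{mixing time} $\tmix$ is the least $t$ such that $K^t(w,\cdot)$ is within $1/4$ of the uniform distribution in total variation, for every $w$. On a state space of size $M$, they satisfy~\cite[Section~12.2]{LP17}
\begin{equation}\label{eq:relmix}
 (\trel-1)\log2\leqslant\tmix\leqslant\lceil\trel\log(4M)\rceil .
\end{equation}

\begin{theorem}\label{thm:upper}
There is a constant $C$ such that, for all $n\geqslant3$ and all $q$, the Burnside shuffle satisfies
\[
 \trel\leqslant\frac{q+1}{1-\cos(\pi/n)}\leqslant\frac{(q+1)n^2}{4}
 \qquad\text{and}\qquad
 \tmix\leqslant C\,q\,n^2\log^2n .
\]
\end{theorem}

\begin{theorem}\label{thm:lower}
There is a constant $c>0$ such that, for all $n\geqslant3$ and all $q$, both $\trel$ and $\tmix$ are at least $c\,q\,n^{1/4}$.
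\end{theorem}

Theorem~\ref{thm:upper} is proved in Section~\ref{ss:mix}, and Theorem~\ref{thm:lower} in Section~\ref{ss:final}. Together they give~\eqref{eq:intro}.

\subsection{The Burnside shuffle on Weyl groups}

Let $G$ be a finite Chevalley group over $\F_q$ whose root system is irreducible of rank at least two. Let $B$ be a Borel subgroup and $U$ its unipotent radical. Let $W$ be the Weyl group, with simple reflections $s_i$, simple roots $\alpha_i$ and Coxeter number $h$. The $U$-orbits on $\Fl=G/B$ are the cells $X_w=UwB/B$, and~\eqref{eq:K} defines a Markov chain on $W$. For $W=\symm_n$ this is the chain above, and $h=n$.

\begin{theorem}\label{thm:weyl}
The Burnside shuffle on $W$ satisfies
\[
 \frac{q+1}2\leqslant\trel\leqslant\frac{q+1}{1-\cos(\pi/h)} .
\]
In particular, $\tmix=O(q\,h^2\log|W|)$.
\end{theorem}

The two inequalities are proved in Sections~\ref{ss:rel} and~\ref{ss:linear}. The last statement follows from~\eqref{eq:relmix}.

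\section{Relationship between the Burnside shuffle and adjacent transpositions}\label{sec:lift}

In this section, $W$ is any of the Weyl groups above. We give real functions on $W$ the inner product of the uniform probability measure, and set $(s_if)(w)=f(ws_i)$. Inequalities between symmetric operators are inequalities of quadratic forms.

\subsection{The joint distribution of a flag and a matrix}

Let $(F,u)$ be a uniformly random element of
\[
 \ZZ=\{(F,u)\in\Fl\times U\mid uF=F\},
\]
and let $w=\proj(F)$. Each orbit contributes $|U|$ pairs to $\ZZ$, so $w$ is uniform on $W$.

\begin{lemma}\label{lem:form}
For every function $f$ on $W$, we have $\langle f,Kf\rangle=\E\bigl[\E[f(w)\mid u]^2\bigr]$. Consequently, for every nonconstant $f$ and every function $\hat f$ on $U$,
\begin{equation}\label{eq:predict}
 \frac1{\trel}\leqslant\frac{\E\bigl[(f(w)-\hat f(u))^2\bigr]}{\Var f}.
\end{equation}
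\end{lemma}

\begin{proof}
Given $F$, the element $u$ is uniform on $U_F$. Given $u$, the flag $F$ is uniform on $\Fl^u$. Hence $F$ and the next state of the Burnside process are independent and identically distributed given $u$. This proves the first claim. It follows that $\langle f,(1-K)f\rangle=\E\bigl[(f(w)-\E[f(w)\mid u])^2\bigr]$, which is at most the numerator in~\eqref{eq:predict}.
\end{proof}

\subsection{Lifting adjacent transpositions to flags}

Let $I$ be a set of indices such that the $s_i$ with $i\in I$ commute, and let $W_I$ be the group they generate. Write $R(F)$ for the partial flag obtained by forgetting the subspaces $F_i$ with $i\in I$. For general $G$, this is the image of $F$ in $G/P_I$, where $P_I=BW_IB$.

\begin{defn}
The chain $\widetilde K_I$ on $\Fl$ moves from $F$ by choosing $u\in U_F$ uniformly, and then choosing $F'$ uniformly among the flags with $uF'=F'$ and $R(F')=R(F)$.
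\end{defn}

\begin{prop}\label{prop:lump}
Under $\proj$, the chain $\widetilde K_I$ lumps to
\[
 K_I=\prod_{i\in I}\frac{q+s_i}{q+1}.
\]
That is, each $s_i$ with $i\in I$ is applied independently with probability $1/(q+1)$.
\end{prop}

\begin{proof}
The chain commutes with $U$. We may therefore assume that $R=R(F)$ equals $vP_I$, where $v$ is the shortest element of $\proj(F)W_I$.

The flags above $R$ form a product $\prod_{i\in I}(\F_q\cup\{\infty\})$ of projective lines. For $\GL_n$, the $i$-th factor is the set of lines in $F_{i+1}/F_{i-1}$. Choose coordinates so that $vB=(\infty,\ldots,\infty)$. Then the point $(y_i)_{i\in I}$ projects to $v\prod_{y_i\neq\infty}s_i$.

The stabilizer $U_R$ fixes $vB$, because this is the only flag of $X_v$ above $R$. It acts on each factor by unipotent transformations fixing $\infty$, that is, by translations $y_i\mapsto y_i+a_i(u)$. The homomorphism $a\colon U_R\to\F_q^I$ is surjective. Indeed, $v\alpha_i$ is a positive root for $i\in I$, so its root subgroup lies in $U$. This subgroup gives all translations of the $i$-th factor and acts trivially on the others.

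Now let $F=(y_i)_{i\in I}$. Then $U_F$ consists of the $u\in U_R$ with $a_i(u)=0$ whenever $y_i\neq\infty$. For uniform $u\in U_F$, the remaining $a_i(u)$ are independent and uniform. The chain resamples $y_i$ uniformly if $a_i(u)=0$, and leaves it at $\infty$ otherwise. So the coordinates move independently. A coordinate at $\infty$ leaves with probability $\frac1q\cdot\frac q{q+1}=\frac1{q+1}$, and a finite coordinate moves to $\infty$ with probability $\frac1{q+1}$.
\end{proof}

\subsection{Consequences of the lift}

The Dynkin diagram is a tree, so its vertices split into two sets $I_1,I_2$ of commuting generators. For $\symm_n$, these are the odd and the even indices. Let
\[
 \Pi_k=\prod_{i\in I_k}\frac{1+s_i}2\qquad(k=1,2)
\]
be the orthogonal projection onto the functions that are constant on the cosets $wW_{I_k}$.

\begin{cor}\label{cor:compare}
We have $\;1-K\geqslant\dfrac{2-\Pi_1-\Pi_2}{q+1}$.
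\end{cor}

\begin{proof}
Given $u$ and $R(F)$, the flag $F$ and the next state of $\widetilde K_I$ are independent and identically distributed. Proposition~\ref{prop:lump}, Jensen's inequality and Lemma~\ref{lem:form} give
\[
 \langle f,K_If\rangle=\E\bigl[\E[f(w)\mid u,R(F)]^2\bigr]\geqslant\E\bigl[\E[f(w)\mid u]^2\bigr]=\langle f,Kf\rangle .
\]
On the kernel of $\Pi_k$, the eigenvalues of $K_{I_k}$ are positive powers of $\frac{q-1}{q+1}$. Hence $1-K\geqslant1-K_{I_k}\geqslant\frac2{q+1}(1-\Pi_k)$. Now average over $k=1,2$.
\end{proof}

\section{Upper bounds on convergence to stationarity}\label{sec:upper}

After Corollary~\ref{cor:compare}, the remaining estimates concern $W$ alone and use known techniques.

\subsection{Relaxation time for Weyl groups}\label{ss:rel}

We use a monotone eigenfunction, following Wilson~\cite{Wil04}.

\begin{lemma}\label{lem:angle}
On functions of mean zero, $\|\Pi_1\Pi_2\|\leqslant\cos(\pi/h)$.
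\end{lemma}

\begin{proof}
Put $\sigma=\cos(\pi/h)$. The construction of the Coxeter plane~\cite[Section~3.17]{Hum90} gives unit vectors $v_1,v_2$ in the closed fundamental chamber, at angle $\pi/h$, with the following properties. The stabilizer of $v_k$ is $W_{I_k}$, and $\tau_k=\prod_{i\in I_k}s_i$ acts on the span of $v_1,v_2$ as the reflection fixing $v_k$. The average of $v_2$ over $W_{I_1}$ is therefore $\frac12(v_2+\tau_1v_2)=\sigma v_1$, and likewise with the indices exchanged.

Fix $\rho$ in the open chamber and set $g_k(w)=(wv_k,\rho)$. Then $\Pi_1g_2=\sigma g_1$ and $\Pi_2g_1=\sigma g_2$. So $T=\Pi_1\Pi_2\Pi_1$ satisfies $Tg_1=\sigma^2g_1$.

Call $f$ \emph{decreasing} if $f(w)\geqslant f(w')$ whenever $w\leqslant w'$ in Bruhat order. The maps $w\mapsto\min(w,ws_i)$ and $w\mapsto\max(w,ws_i)$ preserve this order, by the lifting property~\cite[Proposition~2.2.7]{BB05}. Hence $T$ preserves decreasing functions. If $\beta$ is a positive root and $w<s_\beta w$, then
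\[
 g_1(w)-g_1(s_\beta w)=(wv_1,\beta^\vee)(\beta,\rho)\geqslant0,
\]
with equality only if $s_\beta wv_1=wv_1$. So $g_1$ is decreasing, and strictly so between comparable elements of different cosets of $W_{I_1}$.

Let $Tf=\mu f$ with $\mu>\sigma^2$. Then $f$ is constant on these cosets, so both functions $Mg_1\pm f$ are decreasing for large $M$. Applying $\mu^{-t}T^t$ and letting $t\to\infty$ shows that $f$ and $-f$ are decreasing. Thus $f$ is constant. On functions of mean zero we obtain $\|\Pi_1\Pi_2\|^2=\|T\|\leqslant\sigma^2$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:weyl}]
Any two orthogonal projections satisfy $\|\Pi_1+\Pi_2\|\leqslant1+\|\Pi_1\Pi_2\|$. Apply this on functions of mean zero, and use Lemma~\ref{lem:angle} and Corollary~\ref{cor:compare}.
\end{proof}

\subsection{Mixing time for permutations}\label{ss:mix}

Now let $W=\symm_n$, and put
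\[
 L=\sum_{i=1}^{n-1}\frac{1-s_i}2,\qquad t_0=24n^2\log n .
\]
We need two facts about $L$. The first is
\begin{equation}\label{eq:trace}
 \tr e^{-t_0L}\leqslant2 ,
\end{equation}
which follows from the comparison with random transpositions in~\cite{DSC93}. We recall the argument. A transposition $\tau$ is a product of at most $2n$ generators, each used at most twice, so $1-\tau\leqslant8nL$ by Cauchy--Schwarz. Hence $\sum_\tau(1-\tau)\leqslant4n^3L$. On the isotypic component of a partition $\nu$, the element $\sum_\tau\tau$ acts by the sum of the contents of $\nu$, which is at most $n(\nu_1-1)/2$. So $L\geqslant k/(8n^2)$ on the components with $\nu_1=n-k$. Their total dimension is at most $\binom nk^2k!\leqslant n^{2k}$. The trace is therefore at most $\sum_{k\geqslant0}n^{-k}\leqslant2$.

The second fact is the detectability lemma~\cite{AAV16}. Let $Q_1,\ldots,Q_r$ be orthogonal projections, each commuting with all but at most $b$ of the others. The lemma states that $g=\prod_i(1-Q_i)f$ satisfies $\sum_i\|Q_ig\|^2\leqslant b^2(\|f\|^2-\|g\|^2)$. In our case it gives
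\begin{equation}\label{eq:DL}
 \langle g,Lg\rangle\leqslant4\bigl(\|f\|^2-\|g\|^2\bigr)\qquad\text{for }g=\Pi_1\Pi_2f .
\end{equation}

\begin{lemma}\label{lem:nash}
Let $f\geqslant0$ have mean one, and suppose that $M=\|f\|^2\geqslant16$. Then
\[
 \|Kf\|^2\leqslant M\left(1-\frac{\log(M/8)}{100(q+1)t_0}\right).
\]
\end{lemma}

\begin{proof}
Let $\eta^2=\|f-\Pi_1f\|^2+\|f-\Pi_2f\|^2$ and $g=\Pi_1\Pi_2f$. By the triangle inequality, both $\|f-g\|$ and $\|(1-\Pi_1)\Pi_2f\|$ are at most $\sqrt2\,\eta$. Therefore
\[
 \|f\|^2-\|g\|^2=\|f-\Pi_2f\|^2+\|(1-\Pi_1)\Pi_2f\|^2\leqslant3\eta^2,
\]
and~\eqref{eq:DL} gives $\langle g,Lg\rangle\leqslant12\eta^2$.

Set $\theta=\log(M/8)/t_0$. Since $M\leqslant n!$, we have $\theta\leqslant1$. Let $P$ be the spectral projection of $L$ for $[0,\theta]$. It commutes with left translations, so it sends the density of any point mass to a function of squared norm $\tr P$. By convexity and~\eqref{eq:trace},
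\[
 \|Pf\|^2\leqslant\tr P\leqslant2e^{t_0\theta}=M/4 .
\]
It follows that
\[
 \frac{\sqrt M}2\leqslant\|(1-P)f\|\leqslant\|f-g\|+\|(1-P)g\|\leqslant\sqrt2\,\eta+\sqrt{12/\theta}\;\eta\leqslant\frac{5\eta}{\sqrt\theta}.
\]
So $\eta^2\geqslant\theta M/100$. Finally, $0\leqslant K\leqslant1$ and Corollary~\ref{cor:compare} give $\|Kf\|^2\leqslant\langle f,Kf\rangle\leqslant M-\eta^2/(q+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The bound on $\trel$ is the case $h=n$ of Section~\ref{ss:rel}, together with $1-\cos(\pi/n)\geqslant4/n^2$.

Let $f_t$ be the density after $t$ steps from a fixed permutation, and put $M_t=\|f_t\|^2$. This sequence is nonincreasing, and $M_0=n!$. By Lemma~\ref{lem:nash}, while $M_t\geqslant16$ we have
\[
 \log(M_{t+1}/8)\leqslant\left(1-\frac1{100(q+1)t_0}\right)\log(M_t/8).
\]
Hence $M_t<16$ after $O(q\,t_0\log\log n!)=O(q\,n^2\log^2n)$ steps. After $\lceil3\trel\rceil$ further steps, $\|f_t-1\|\leqslant\sqrt{15}\,e^{-3}<1/2$. The total variation distance is then less than $1/4$.
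\end{proof}

\section{Lower bounds on convergence to stationarity}\label{sec:lower}

By~\eqref{eq:predict}, it suffices to find a feature of $w$ that can be predicted from $u$.

\subsection{A linear bound for Weyl groups}\label{ss:linear}

The slowdown for large $q$ was found in~\cite{DM25}. We record a short quantitative form of it.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:weyl}]
Let $a\colon U\to\F_q$ be the homomorphism given by the coordinate of $\alpha_1$, so that $a(u)=u_{12}$ for $\GL_n$. The stabilizer of a flag in $X_w$ is conjugate in $U$ to $U\cap wUw^{-1}$. On this group, $a$ is surjective if $s_1w>w$, and zero otherwise.

Let $f$ be the indicator of $s_1w>w$, which has variance $1/4$. Let $\hat f(u)$ be $1$ if $a(u)\neq0$, and $1/(q+1)$ otherwise. The mean square error is
\[
 \frac1{2q}\left(\frac q{q+1}\right)^2+\frac12\left(\frac1{q+1}\right)^2=\frac1{2(q+1)},
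\]
and~\eqref{eq:predict} gives the claim.
\end{proof}

\subsection{Growing a flag by inserting lines}

We return to $\GL_n$ and write $N=u-1$. Let $\ZZ_m$ be the set of pairs $(F,N)$ in which $F$ is a flag in $V_m$, the matrix $N$ is strictly upper triangular, and $NF_i\subseteq F_{i-1}$ for all $i$. A pair in $\ZZ_{m+1}$ restricts to a pair in $\ZZ_m$: restrict $N$, intersect the flag with $V_m$, and remove the repeated subspace. On permutations, this deletes the letter $m+1$.

\begin{defn}\label{def:insert}
Given $(F,N)\in\ZZ_m$, choose $j\in\{0,\ldots,m\}$ uniformly. Then choose $x\in V_m$ and $y\in F_j$ uniformly and independently. Put $e=e_{m+1}+x$. Insert the line $\langle e\rangle$ to form the flag
\[
 F_0\subset\cdots\subset F_j\subset F_j+\langle e\rangle\subset\cdots\subset F_m+\langle e\rangle,
\]
and extend $N$ by $Ne=y$. The letter $m+1$ is then in position $j+1$.
\end{defn}

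Every extension of $(F,N)$ to $\ZZ_{m+1}$ arises in this way. It determines $j$, and it determines $x$ modulo $F_j$. It therefore comes from $q^j$ of the $q^{m+j}$ choices of $(x,y)$, and has probability $1/((m+1)q^m)$. Starting from $m=0$, we obtain a sequence $(F^{(m)},N^{(m)})$ whose $m$-th term is uniform on $\ZZ_m$ and restricts to the earlier terms.

We next follow the Jordan type $\lambda^{(m)}$ of $N^{(m)}$. The effect of adding one column is classical; see for example~\cite{Bor99}. Suppose that $N$ acts on $V_m$ with type $\lambda$. Write $\lambda'$ for the conjugate partition, and $b_d$ for the number of parts of $\lambda$ equal to $d$, with $b_0=\infty$. The subspaces
\[
 A_d=\ker N^d+\im N\qquad(d\geqslant0)
\]
increase with $d$, and $A_d$ has codimension $\lambda'_{d+1}$. Define the \emph{depth} $\dep(y)$ of $y\in V_m$ as the least $d$ with $y\in A_d$. The proportion of vectors of depth $d$ is
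\begin{equation}\label{eq:r}
 r_\lambda(d)=q^{-\lambda'_{d+1}}(1-q^{-b_d}).
\end{equation}

Let $N'$ be an extension of $N$ to a space $V'\supseteq V_m$, with $N'V'\subseteq V_m$. For $v\in V'$ and $x\in V_m$, we have $(N')^{k+1}(v-x)=N^k(N'v-Nx)$. Hence
\begin{equation}\label{eq:kernel}
 \dim\ker(N')^{k+1}-\dim\ker N^{k+1}=\dim\{v\in V'/V_m\mid N'v\in A_k\}.
\end{equation}
Let $D_m$ be the depth of the vector $y$ used in the step from $m$ to $m+1$. It is also the depth of the new column $y-Nx$. By~\eqref{eq:kernel}, if $D_m=d$, then this step adds a box to column $d+1$ of $\lambda$. We call the new partition $\lambda^{+d}$.

Define unit vectors $\varphi_m$ and operators $S_d$ on $\ell^2(\text{partitions})$ by
\[
 \varphi_m(\lambda)=\P[\lambda^{(m)}=\lambda]^{1/2},\qquad (S_d\varphi)(\lambda)=\omega_\lambda(d)\,\varphi(\lambda^{+d}),
\]
where
\[
 \omega_\lambda(d)=\left(\frac q{q-1}(1-q^{-b_d})(1-q^{-b_{d+1}-1})\right)^{1/2}.
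\]
This weight vanishes when $\lambda^{+d}$ is not a partition. Note that $\|S_d\|\leqslant\sqrt2$. Moreover, $S_d$ involves only the multiplicities $b_d$ and $b_{d+1}$. So it commutes with $S_{d'}^*$ whenever $|d-d'|\geqslant2$.

\begin{lemma}\label{lem:shape}
For every finite set $J$ of depths, and all $d,d'\geqslant0$,
\begin{align}
 \E\bigl[\P[D_m\in J\mid N^{(m)}]^2\bigr]&=\frac1{m+1}\Bigl\|\sum_{d\in J}S_d\varphi_{m+1}\Bigr\|^2\leqslant\frac{2|J|^2}{m+1},\label{eq:one}\\
 \P[D_m=d,\;D_{m+1}=d']&=\frac{\langle\varphi_m,S_dS_{d'}\varphi_{m+2}\rangle}{\sqrt{(m+1)(m+2)}}\leqslant\frac2{m+1}.\label{eq:two}
\end{align}
\end{lemma}

\begin{proof}
Let $\beta_\lambda$ be the number of flags fixed by a unipotent matrix of type $\lambda$. A given $N$ of type $\lambda$ has probability $\beta_\lambda/|\ZZ_m|$, where $|\ZZ_m|=m!\,q^{\binom m2}$. Summing over the $q^mr_\lambda(d)$ possible columns of depth $d$ gives
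\[
 \P[D_m=d\mid N^{(m)}]=\frac{r_\lambda(d)\,\beta_{\lambda^{+d}}}{(m+1)\,\beta_\lambda},\qquad\text{where }\lambda=\lambda^{(m)}.
\]

The centralizer of $N$ in $\GL_m(\F_q)$ has order~\cite[II~(1.6)]{Mac95}
\[
 z_\lambda=q^{\sum_i(\lambda_i')^2}\prod_{i\geqslant1}\prod_{k=1}^{b_i}(1-q^{-k}).
\]
Count in two ways the pairs of a flag and a unipotent matrix of type $\lambda$ fixing it. This shows that there are $(q-1)^mq^{\binom m2}\beta_\lambda/z_\lambda$ strictly upper triangular matrices of type $\lambda$. Thus
\[
 \varphi_m(\lambda)^2=\frac{(q-1)^m\beta_\lambda^2}{m!\,z_\lambda},
 \qquad\text{while}\qquad
 \frac{z_{\lambda^{+d}}}{z_\lambda}=q^{2\lambda'_{d+1}+1}\,\frac{1-q^{-b_{d+1}-1}}{1-q^{-b_d}}.
\]
Combining these formulas with~\eqref{eq:r}, we find
\[
 \P[D_m=d\mid N^{(m)}]=\frac{\omega_\lambda(d)\,\varphi_{m+1}(\lambda^{+d})}{\sqrt{m+1}\;\varphi_m(\lambda)}.
\]
Both identities follow by summing against $\varphi_m(\lambda)^2$, using this formula twice for~\eqref{eq:two}. The inequalities follow from $\|S_d\|\leqslant\sqrt2$.
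\end{proof}

\subsection{Two consecutive insertions}

Fix $m$, and write $\mathcal F_m$ for the pair $(F^{(m)},N^{(m)})$. In what follows, $A_k$ and $\dep$ refer to $N^{(m)}$. Let $(j,e,y)$ and $(j',e',y')$ be the data of the next two insertions. Let $\Des$ be the event that the letter $m+2$ precedes the letter $m+1$. This is the event $j'\leqslant j$, and it has probability $1/2$.

On $\Des$, the vector $y'$ is uniform in $F^{(m)}_{j'}$. Let $\P^*$ be the law under which $(j,y)$ and $(j',y')$ are instead two independent copies of the first insertion, given $\mathcal F_m$. For any event $\mathcal H$ determined by $(\mathcal F_m,y,y')$,
\begin{equation}\label{eq:star}
 \P[\Des\cap\mathcal H]=\frac{m+1}{m+2}\;\P^*[\{j'\leqslant j\}\cap\mathcal H].
\end{equation}

Now consider the plane $V_{m+2}/V_m$. It contains the fixed line $\ell_0=V_{m+1}/V_m$. It also contains the image $\ell$ of the smallest subspace of $F^{(m+2)}$ not contained in $V_m$. Then $\Des=\{\ell\neq\ell_0\}$, and on this event $\ell$ is spanned by $e'$. Define
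\[
 \Triv=\{N^{(m+2)}V_{m+2}\subseteq V_m\}.
\]
This event contains $\Des$. On $\Triv$, a line of the plane spanned by $v$ has a well-defined depth, namely $\dep(N^{(m+2)}v)$.

The group $\GL_2(\F_q)$, acting on $e_{m+1}$ and $e_{m+2}$, permutes the pairs in $\Triv\subseteq\ZZ_{m+2}$ by $(F,N)\mapsto(gF,gNg^{-1})$. It is transitive on the $q+1$ lines of the plane. So every $\GL_2(\F_q)$-invariant event $\mathcal H\subseteq\Triv$ satisfies
\begin{equation}\label{eq:sym}
 \P[\Des\cap\mathcal H]=\frac q{q+1}\,\P[\mathcal H].
\end{equation}

The quantity that controls the relaxation time is the collision probability
\[
 \gamma_m=\E\sum_{d\geqslant0}\P[D_m=d\mid\mathcal F_m]^2=\P^*[\dep(y)=\dep(y')].
\]

\begin{lemma}\label{lem:gap}
For $m\leqslant n-2$, the Burnside shuffle on $\symm_n$ satisfies $1/\trel\leqslant16\gamma_m/q$.
\end{lemma}

\begin{proof}
On $\Triv$, let $\ell^*$ be the line of least depth if it is unique, and put $\ell^*=\varnothing$ otherwise. We predict that $\Des$ occurs exactly when $\Triv$ holds and $\ell^*\neq\ell_0$. This prediction is a function of $u$.

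Let $\Bad=\Triv\cap\{\ell\neq\ell^*\}$, which is $\GL_2(\F_q)$-invariant. The prediction can only be wrong if $\Bad$ holds and $\ell_0\in\{\ell,\ell^*\}$. Both $\ell$ and $\ell^*$ are equivariant. By symmetry and~\eqref{eq:sym}, the probability of an error is at most
\[
 \frac2{q+1}\P[\Bad]=\frac2q\,\P[\Des\cap\Bad].
\]
On $\Des$, if $\dep(y')<\dep(y)$, then $\ell$ is the unique line of least depth. So~\eqref{eq:star} gives
\[
 \P[\Des\cap\Bad]\leqslant\P^*[\,j'\leqslant j,\;\dep(y)\leqslant\dep(y')\,].
\]

Condition on $\mathcal F_m$, on $j'\leqslant j$ and on $y'$, and put $d=\dep(y')$. The space $F_j^{(m)}\cap A_d$ contains $y'$, so at least half of its vectors have depth exactly $d$. The conditional probability of $\dep(y)\leqslant d$ is therefore at most twice that of $\dep(y)=d$. Hence $\P[\Des\cap\Bad]\leqslant2\gamma_m$, and the probability of an error is at most $4\gamma_m/q$. Apply~\eqref{eq:predict} to the indicator of $\Des$, which has variance $1/4$.
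\end{proof}

To bound $\gamma_m$, we need to know that $\Des$ stays balanced when the two new boxes are not close together.

\begin{lemma}\label{lem:half}
Let $d'\geqslant d+2$, and let $\mathcal H$ be the event $\{D_m,D_{m+1}\}=\{d,d'\}$. Then $\P[\Des\cap\mathcal H]=\frac12\P[\mathcal H]$.
\end{lemma}

\begin{proof}
Condition on $N^{(m)}$, of type $\lambda$, and put $r=r_\lambda(d)r_\lambda(d')$. The event $\mathcal H$ prescribes the Jordan type of $N^{(m+2)}$, so all matrices $N^{(m+2)}$ in $\mathcal H$ are equally likely.

Since $d'\geqslant d+2$, adding one of the two boxes does not change the proportion~\eqref{eq:r} for the other. There are two possible orders, so $\mathcal H$ contains $2q^{2m+1}r$ matrices.

By~\eqref{eq:kernel}, a matrix in $\Triv$ lies in $\mathcal H$ exactly when one line of the plane has depth $d$ and the others have depth $d'$. There are $q+1$ choices for that line. Given the line, fix a basis $v,v'$ of $\langle e_{m+1},e_{m+2}\rangle$ with $v$ on it. The condition is then that the images of $v$ and $v'$ have depths $d$ and $d'$. So $\Triv\cap\mathcal H$ contains $(q+1)q^{2m}r$ matrices.

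It follows that $\P[\Triv\cap\mathcal H]=\frac{q+1}{2q}\P[\mathcal H]$. Now apply~\eqref{eq:sym} to $\Triv\cap\mathcal H$.
\end{proof}

\subsection{The collision probability}\label{ss:final}

By~\eqref{eq:one}, the depth $D_m$ is spread out when only the matrix is known. The next lemma shows that knowing the flag changes its distribution function very little. Define
\[
 \Delta_m(k)=\E\Bigl[\bigl(\P[D_m\leqslant k\mid\mathcal F_m]-\P[D_m\leqslant k\mid N^{(m)}]\bigr)^2\Bigr],
\]
so that $\Delta_m(-1)=0$. Assume $n\geqslant6$, and let $\mathcal M$ be the set of integers $m$ with $n/2\leqslant m\leqslant n-2$. Then $|\mathcal M|\geqslant n/4$ and $\sum_{m\in\mathcal M}1/(m+1)\leqslant1$.

\begin{lemma}\label{lem:var}
For every $k\geqslant0$, we have $\sum_{m\in\mathcal M}\Delta_m(k)\leqslant14(k+1)$.
\end{lemma}

\begin{proof}
Put $S=S_0+\cdots+S_k$. By~\eqref{eq:one},
\[
 \xi_m:=\E\bigl[\P[D_m\leqslant k\mid N^{(m)}]^2\bigr]=\frac{\|S\varphi_{m+1}\|^2}{m+1}.
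\]
We have $0\leqslant\xi_m\leqslant1$ and $\Delta_m(k)=\P^*[y,y'\in A_k]-\xi_m$.

Let $\mathcal C$ be the event that $D_m\leqslant k$ and $D_{m+1}\leqslant k$. The subspace $\ker N^k+\im N$ can only grow when $N$ is extended. So on $\Des$, the condition $y,y'\in A_k$ implies $\mathcal C$. The symmetry between the two copies under $\P^*$, together with~\eqref{eq:star}, gives
\[
 \P^*[y,y'\in A_k]\leqslant2\,\frac{m+2}{m+1}\,\P[\Des\cap\mathcal C]\leqslant2\,\P[\Des\cap\mathcal C]+\frac1{m+1}.
\]
There are at most $3(k+1)$ pairs $d,d'\leqslant k$ with $|d-d'|\leqslant1$. We use~\eqref{eq:two} for these pairs and Lemma~\ref{lem:half} for the others, and obtain
\[
 2\,\P[\Des\cap\mathcal C]\leqslant\P[\mathcal C]+\frac{6(k+1)}{m+1}.
\]
Only the same pairs contribute to $SS^*-S^*S$, so this operator has norm at most $12(k+1)$. By~\eqref{eq:two} and Cauchy--Schwarz,
\[
 \P[\mathcal C]=\frac{\langle S^*\varphi_m,S\varphi_{m+2}\rangle}{\sqrt{(m+1)(m+2)}}
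 \leqslant\frac{\|S^*\varphi_m\|^2}{2(m+1)}+\frac{\|S\varphi_{m+2}\|^2}{2(m+2)}
 \leqslant\frac{\xi_{m-1}+\xi_{m+1}}2+\frac{6(k+1)}{m+1}.
\]
The last three estimates give
\[
 \Delta_m(k)\leqslant\frac{\xi_{m-1}-2\xi_m+\xi_{m+1}}2+\frac{13(k+1)}{m+1}.
\]
When we sum over $m\in\mathcal M$, the first terms telescope to at most $1$.
\end{proof}

\begin{prop}\label{prop:collision}
There is an $m\in\mathcal M$ with $\gamma_m=O(n^{-1/4})$.
\end{prop}

\begin{proof}
Let $p=\lceil n^{1/4}\rceil$. Divide the depths below $3p^2$ into the intervals $J_i=\{(i-1)p,\ldots,ip-1\}$ for $1\leqslant i\leqslant3p$. Then
\[
 \gamma_m\leqslant\sum_{i=1}^{3p}\E\bigl[\P[D_m\in J_i\mid\mathcal F_m]^2\bigr]+\P[D_m\geqslant3p^2].
\]
Split $\P[D_m\in J_i\mid\mathcal F_m]$ into its conditional mean given $N^{(m)}$ and the orthogonal remainder. By~\eqref{eq:one}, the $i$-th term above is at most
\[
 \frac{2p^2}{m+1}+2\Delta_m(ip-1)+2\Delta_m((i-1)p-1).
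\]
By Lemma~\ref{lem:var}, its sum over $m\in\mathcal M$ is at most $2p^2+56ip$. The sum of these bounds over $i$ is $O(p^3)$.

It remains to bound the tail. The depth $D_m$ is at most the largest part of $\lambda^{(m)}$. After conjugating by a unitriangular matrix, we may assume that $F^{(m)}$ is the coordinate flag of its permutation. Then $N^{(m)}_{ab}\neq0$ only if $a<b$ and $a$ precedes $b$. So the largest part is at most the length of the longest increasing subsequence of a uniform permutation of $m$ letters. With $s=3p^2\geqslant3\sqrt n$, a union bound gives
\[
 \P[D_m\geqslant s]\leqslant\binom ms\frac1{s!}\leqslant\left(\frac{\mathrm e^2n}{s^2}\right)^s\leqslant\left(\frac{\mathrm e^2}9\right)^{3\sqrt n}.
\]
Since $\mathrm e^2<9$, we conclude that $\sum_{m\in\mathcal M}\gamma_m=O(n^{3/4})$. Dividing by $|\mathcal M|\geqslant n/4$ proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
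For $n\geqslant6$, Lemma~\ref{lem:gap} and Proposition~\ref{prop:collision} give $\trel\geqslant c\,q\,n^{1/4}$. For smaller $n$, use the bound $\trel\geqslant(q+1)/2$ of Theorem~\ref{thm:weyl}. That bound also shows that $\trel-1\geqslant\trel/3$ for all $n$ and $q$. The lower bound on $\tmix$ now follows from~\eqref{eq:relmix}, after decreasing $c$.
\end{proof}

\end{document}
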